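\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of non-$\Gamma$ under finite free Fisher information]
{A Note on a short proof of non-$\Gamma$ under finite free Fisher information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L54; Secondary 46L10}
\keywords{Property $\Gamma$; free probability; free Fisher information; creation operators}

\begin{abstract}
We give a short proof of Dabrowski's theorem that $n\geq2$ self-adjoint
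variables with finite non-microstates free Fisher information generate a
$\mathrm{II}_1$ factor without property $\Gamma$, hence a non-amenable one.
Starting from the definition of conjugate variables, we write down three
Hermitian forms for which multiplication by the generators is symmetric, and
we evaluate them at a unitary.
\end{abstract}

\maketitle

\section*{Introduction}

Among the first applications of Voiculescu's microstates free entropy was the
absence of property $\Gamma$ for von Neumann algebras generated by $n\geq 2$
variables of finite entropy \cite{Vo3}. His non-microstates theory \cite{Vo5}
replaces matrix approximation by an integration by parts formula, which
defines the free Fisher information $\Phi^*$. In that setting, Dabrowski
\cite[Theorem 13]{Da} proved that if $n\geq2$ and
$\Phi^*(X_1,\dots,X_n)<\infty$, then every central sequence of
$W^*(X_1,\dots,X_n)$ is trivial, and this algebra is not amenable. Nelson
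\cite{Ne} later extended the result to non-tracial states.

Dabrowski's proof has two steps: an identity derived from the free Poincar\'e
formula \cite[Lemma 9]{Da}, and a norm estimate for partial traces of the free
difference quotients $\partial_j$ \cite[Lemmas 10 and 12]{Da}. It uses
Dirichlet forms and a Kaplansky theorem for closed derivations. These tools
can be avoided by means of an identity of Mai \cite[Corollary V.5.6]{Mai},
which gives the estimate on polynomials after an iteration of the
Cauchy--Schwarz inequality (see \cite[Chapter 8]{MS}). The most economical
account of the two identities that we know is due to Amrutam, Jekel and
Wasilewski \cite[Section 3]{AJW}, who use them to obtain spectral gap for
Lipschitz conjugate variables. There the identities still come from two
separate tensor computations. One combines the Poincar\'e formula with the
Jacobi identity, and the other combines Voiculescu's formula for
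$\partial_j^*$ with coassociativity.

In this note we replace both steps by a single observation: \emph{a Hermitian
form for which left multiplication by the generators is symmetric takes the
same value at every unitary.} We need none of the formulas just listed, and no
closure, iteration or Kaplansky theorem.

To explain which forms to use, suppose that $X_1,\dots,X_n$ is a free
semicircular system on the full Fock space. Let $C_j$ be the right creation
operators, $R_j$ the right multiplication by $X_j$, and $P$ the projection on
the vacuum. The Cuntz--Toeplitz relations show that
\[
C_j^*C_j,\qquad C_j+C_j^*,\qquad \sum_{j=1}^n(R_jC_j+C_j^*R_j)-P
\]
are equal to $1$, $R_j$ and $n-1+\sum_jR_j^2$ respectively. In particular
they commute with left multiplications. We will see that this last property
holds, in the sense of forms, for any tuple of finite Fisher information, and
that it is all one needs.

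The first section defines $C_j$ in general. The second proves the theorem; the
whole computation is in \S\ref{sec:ineq}. The third section, which is not part
of that proof, recovers factoriality under finite non-microstates entropy.

\section{Creation operators under finite Fisher information}

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state
$\tau$, generated by self-adjoint elements $X_1,\dots,X_n$. The scalar product
$\ip{y}{z}=\tau(z^*y)$ of $L^2(M)$, like all our forms, is linear in the first
variable. For a word $w$ in self-adjoint indeterminates $x_1,\dots,x_n$, the
free difference quotient is $\partial_jw=\sum_{w=w'x_jw''}w'\otimes w''$. We
assume $\Phi^*(X_1,\dots,X_n)<\infty$. By definition \cite{Vo5}, this provides
\emph{conjugate variables} $\xi_1,\dots,\xi_n\in L^2(M)$ such that
\begin{equation}\label{conj}
\tau\bigl(p(X)\xi_j\bigr)=(\tau\otimes\tau)\bigl((\partial_jp)(X)\bigr),
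\qquad p\in\C\langle x_1,\dots,x_n\rangle,
\end{equation}
and then $\Phi^*=\sum_j\|\xi_j\|_2^2$. The case $p=x_j$ reads
$\ip{\xi_j}{X_j}=1$.

In order to have unitaries, we pass from polynomials to power series. Let
$r=\max_j\|X_j\|$, and let $\A$ be the Banach $*$-algebra of formal series
$a=\sum_wc_ww$ with norm $\sum_w|c_w|(r+1)^{|w|}<\infty$, where $|w|$ is the
length of $w$. Evaluation $a\mapsto a(X)$ is a contractive $*$-homomorphism
$\A\to M$. Put
\[
C_jw=w(X)\xi_j-\sum_{w=w'x_jw''}w'(X)\,\tau\bigl(w''(X)\bigr).
\]
The sum has norm at most $|w|r^{|w|-1}\leq(r+1)^{|w|}$, so $C_j$ extends to a
bounded linear map $\A\to L^2(M)$, with $C_j1=\xi_j$.

From now on we write $a$ for $a(X)$ in traces, scalar products and
$L^2$-norms. The argument of $C_j$ is always a formal series.

\begin{lemma}\label{rules}
For all $a\in\A$ and all $j,k$,
\[
C_j(x_ka)=X_kC_ja-\delta_{jk}\tau(a)1
\qquad\text{and}\qquad \ip{C_ja}{1}=0.
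\]
\end{lemma}

\begin{proof}
By continuity we may take $a$ to be a word. An occurrence of $x_j$ in $x_ka$
either lies in $a$ or is the first letter, which gives the first formula. The
second is \eqref{conj}.
\end{proof}

\begin{remark}
These operators are not new. On polynomials, $C_ja=\partial_j^*(a\otimes1)$
\cite[Section 4]{Vo5}, and $C_j$ is the adjoint of Shlyakhtenko's unbounded
dual system. Both formulas of Lemma \ref{rules} occur in the proof of
\cite[Theorem 1]{Sh}.
\end{remark}

\section{Non-$\Gamma$}

\subsection{Two preliminaries}

Call a bounded Hermitian form $B$ on $\A$ \emph{invariant} if $B(x_ka,a)$ is
real for all $a\in\A$ and all $k$.

\begin{lemma}\label{inv}
If $B$ is invariant, then $B(a,b)=B(b^*a,1)$ for all $a,b\in\A$. In particular
$B(u,u)=B(1,1)$ for every unitary $u\in\A$.
\end{lemma}

\begin{proof}
The form $(a,b)\mapsto B(x_ka,b)$ is real on the diagonal, hence Hermitian.
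Thus $B(x_ka,b)=\overline{B(x_kb,a)}=B(a,x_kb)$. Moving one letter at a time
proves the claim when $b$ is a word, and both sides are continuous and
antilinear in $b$.
\end{proof}

We also recall Duhamel's inequality: for $H,K,Y\in M$ with $H,K$ self-adjoint,
\begin{equation}\label{duh}
\|e^{iH}Y-Ye^{iK}\|_2\leq\|HY-YK\|_2 .
\end{equation}
Indeed, $e^{iH}Y-Ye^{iK}=i\int_0^1e^{isH}(HY-YK)e^{i(1-s)K}\,ds$.

\subsection{A non-$\Gamma$ (in)equality for unitaries}\label{sec:ineq}

\begin{lemma}\label{forms}
The following bounded Hermitian forms on $\A$ are invariant:
\begin{align*}
\alpha_j(a,b)&=\ip{C_ja}{C_jb},\\
\beta_j(a,b)&=\ip{C_ja}{b}+\ip{a}{C_jb},\\
\gamma(a,b)&=\sum_{j=1}^n\bigl(\ip{C_ja}{bX_j}+\ip{aX_j}{C_jb}\bigr)
-\tau(a)\overline{\tau(b)}.
\end{align*}
\end{lemma}

\begin{proof}
Substituting the formulas of Lemma \ref{rules}, and using
$\tau(X_ka)=\tau(aX_k)$ in the last line, we get
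\begin{align}
\alpha_j(x_ka,a)&=\ip{X_kC_ja}{C_ja},\notag\\
\beta_j(x_ka,a)&=2\re\ip{C_ja}{X_ka}-\delta_{jk}|\tau(a)|^2,\label{beta}\\
\gamma(x_ka,a)&=2\re\sum_{j=1}^n\ip{C_ja}{X_kaX_j}
-2\re\bigl(\tau(a)\overline{\tau(aX_k)}\bigr).\notag
\end{align}
These numbers are real.
\end{proof}

\begin{proposition}\label{key}
For every unitary $u\in\A$,
\begin{align*}
(n-1)\bigl(1-|\tau(u)|^2\bigr)
&=\sum_{j=1}^n\re\ip{2C_ju-u\xi_j}{[u,X_j]}\\
&\leq3\sum_{j=1}^n\|\xi_j\|_2\,\|[u,X_j]\|_2 .
\end{align*}
\end{proposition}

\begin{proof}
We apply Lemma \ref{inv} once to each form. First,
$\gamma(u,u)=\gamma(1,1)=2n-1$, that is,
\begin{equation}\label{right}
\sum_{j=1}^n2\re\ip{C_ju}{uX_j}=2n-1+|\tau(u)|^2 .
\end{equation}
Next, since the range of $C_j$ is orthogonal to $1$,
\[
\beta_j(x_ju,u)=\beta_j(u^*x_ju,1)=\ip{u^*X_ju}{\xi_j}
=1-\ip{[u,X_j]}{u\xi_j}.
\]
By \eqref{beta}, this says that
\begin{equation}\label{left}
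2\re\ip{C_ju}{X_ju}=1+|\tau(u)|^2-\ip{[u,X_j]}{u\xi_j}.
\end{equation}
Subtracting the $n$ equations \eqref{left} from \eqref{right} gives the
equality. Finally, $\alpha_j(u,u)=\alpha_j(1,1)$ means that
$\|C_ju\|_2=\|\xi_j\|_2$. Hence $\|2C_ju-u\xi_j\|_2\leq3\|\xi_j\|_2$, and
Cauchy--Schwarz gives the inequality.
\end{proof}

\begin{remark}
The contribution here is the derivation, not the formulas. Adding the equality
of Proposition \ref{key} for $u$ and for $u^*$ gives the unitary case of
\cite[Lemma 9]{Da}. The relation $\alpha_j(a,a)=\alpha_j(a^*a,1)$ is Mai's
identity, which reformulates the computation in \cite[Lemma 10]{Da}. The idea
of estimating $C_j$ on unitaries is that of \cite[Lemma 12]{Da}.
\end{remark}

\subsection{The main result}

\begin{theorem}[Dabrowski]\label{main}
Let $X_1,\dots,X_n$, $n\geq2$, be self-adjoint elements of a tracial
$W^*$-probability space with $\Phi^*(X_1,\dots,X_n)<\infty$, and let
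$M=W^*(X_1,\dots,X_n)$. Every self-adjoint $Z\in M$ satisfies
\begin{equation}\label{gap}
(n-1)\|Z-\tau(Z)\|_2^2\leq
\frac92\,\|Z\|\sum_{j=1}^n\|\xi_j\|_2\,\|[Z,X_j]\|_2 .
\end{equation}
Consequently, if $(Z_m)$ is a bounded sequence in $M$ with
$\|[Z_m,X_j]\|_2\to0$ for all $j$, for instance a central sequence, then
$\|Z_m-\tau(Z_m)\|_2\to0$. The algebra $M$ is a $\mathrm{II}_1$ factor without
property $\Gamma$, and it is not amenable.
\end{theorem}

\begin{proof}
By homogeneity, let $\|Z\|=1$. Choose self-adjoint polynomials $h_m$ with
$h_m(X)\to Z$ in $L^2(M)$. The series $e^{ih_m}$ are unitaries of $\A$, and
their values at $X$ tend to $e^{iZ}$ in $L^2(M)$, by \eqref{duh} with $Y=1$.
So the inequality of Proposition \ref{key} holds for $e^{iZ}$. On its right
side, $\|[e^{iZ},X_j]\|_2\leq\|[Z,X_j]\|_2$, again by \eqref{duh}. On its left
side, if $\mu$ is the law of $Z$,
\[
1-|\tau(e^{iZ})|^2=\iint\bigl(1-\cos(s-t)\bigr)\,d\mu(s)\,d\mu(t)
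\geq\frac23\|Z-\tau(Z)\|_2^2,
\]
because $1-\cos\theta\geq\theta^2/3$ for $|\theta|\leq2$. This proves
\eqref{gap}. Applying it to the real and imaginary parts of $Z_m$ gives the
assertion on sequences. Constant sequences show that $M$ is a factor.

It remains to exclude matrix algebras. Suppose that $X_1$ has finite spectrum,
with law $\nu$ and minimal polynomial $q$, and take $p=q(x_1)q'(x_1)$ in
\eqref{conj} with $j=1$. The left side is $0$. The right side is the integral
against $\nu\otimes\nu$ of the difference quotient of $qq'$, to which only the
diagonal contributes. It equals
$\sum_\lambda\nu(\{\lambda\})^2q'(\lambda)^2>0$, a contradiction.

Thus $M$ is a $\mathrm{II}_1$ factor without property $\Gamma$. By Connes'
theorem \cite{Co}, an amenable $\mathrm{II}_1$ factor with separable predual
is the hyperfinite one, which has property $\Gamma$. So $M$ is not amenable.
\end{proof}

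\section{Factoriality under finite non-microstates entropy}

Inequality \eqref{gap} can replace Dabrowski's in the perturbation argument of
\cite[Section 3]{Da}. We record only the qualitative conclusion. Here we no
longer assume that $\Phi^*(X_1,\dots,X_n)$ is finite. Let $S_1,\dots,S_n$ be a
standard semicircular system free from $M$, and put $Y_j^t=X_j+\sqrt t\,S_j$.
Up to an additive constant, the non-microstates entropy
$\chi^*(X_1,\dots,X_n)$ is
$\frac12\int_0^\infty\bigl(\frac n{1+t}-\Phi^*(Y^t)\bigr)dt$. Its finiteness
therefore implies the hypothesis below.

\begin{corollary}[{\cite[Theorem 14]{Da}}]
If $n\geq2$ and $\liminf_{t\to0}t\,\Phi^*(Y^t)=0$, then
$M=W^*(X_1,\dots,X_n)$ is a factor.
\end{corollary}

\begin{proof}
Let $Z$ be a self-adjoint contraction in the center of $M$, and let $E_t$ be
the trace-preserving conditional expectation onto $W^*(Y^t)$. Then
$[E_tZ,Y_j^t]=\sqrt t\,E_t[Z,S_j]$ has $L^2$-norm at most $2\sqrt t$. Whenever
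$\Phi^*(Y^t)<\infty$, inequality \eqref{gap} for $Y^t$ yields
\[
(n-1)\|E_tZ-\tau(Z)\|_2^2\leq9\bigl(n\,t\,\Phi^*(Y^t)\bigr)^{1/2}.
\]
For each polynomial $p$ we have
$\|Z-E_tZ\|_2\leq\|Z-p(Y^t)\|_2\to\|Z-p(X)\|_2$ as $t\to0$. Hence
$E_tZ\to Z$ in $L^2$, and $Z=\tau(Z)$.
\end{proof}

\end{document}
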